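\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Pset}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\topwedge}{\wedge^{\mathrm{top}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Degeneracy loci]
{Isotropy representations and the degeneracy loci of Poisson
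structures on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bondal's conjecture for the two highest degeneracy loci of
every Poisson structure on a complex projective space, whatever its
dimension and generic rank. We deduce this from a lower bound for the
boundary of a symplectic leaf, which applies in every rank under a
hypothesis on the isotropy Lie algebras alone. The bound gives the whole
conjecture for several classes of Poisson structures on Fano manifolds.
Those defined by Frobenius $r$-matrices are treated as an application.
The general conjecture is not settled.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

The modular class of a Poisson manifold is the obstruction to the
existence of a volume form preserved by all Hamiltonian flows. Its
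theory is due to Weinstein \cite{W2} and, for Lie algebroids, to Evens,
Lu and Weinstein \cite{ELW}. In the algebraic setting of Polishchuk
\cite{P}, it appears as the structure of Poisson module on the canonical
bundle. For a Poisson map of constant rank, Kosmann-Schwarzbach and
Yakimov \cite{KY} computed the modular class from the representation of
the image of this map on the top exterior power of its kernel.

On a Fano manifold, such a representation is incompatible with the
ampleness of the anticanonical bundle, so that a nonzero Poisson
structure is never regular. In 1993, Bondal \cite{Bon} predicted by how
much regularity must fail. Let $\pi$ be a holomorphic Poisson structure
on a Fano manifold $X$, and let $D_{2k}$ be the set of points where the
rank of $\pi$ is at most $2k$. His conjecture states that
\begin{equation}\label{bondal}
\dim D_{2k} \geq 2k+1 \qquad \text{whenever } 0 \leq 2k < \dim X \ .
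\end{equation}
His main concern was the case $X = \Pset^n$, that of quadratic Poisson
brackets and of noncommutative projective spaces.

Let $2R$ be the generic rank of $\pi$. The inequality is trivial for
$k \geq R$. For $k = R-1$ it follows from Bott's vanishing theorem, as
shown by Polishchuk \cite{P}, see also \cite{Be}. The next case,
$k = R-2$, was proved by Gualtieri and Pym \cite{GP} when
$\dim X = 2R$. Druel, Pereira, Pym and Touzet \cite{DPPT} recently proved
the conjecture in dimension five and obtained partial results in all odd
dimensions, and Aza \cite{A} showed that at least half of the loci have
the predicted dimension. To our knowledge, the case $k = R-2$ was open
for Poisson structures of arbitrary corank, even on $\Pset^n$.

Our main result, Theorem \ref{main}, proves \eqref{bondal} for
$k \geq R-2$ and for \emph{every} Poisson structure on $\Pset^n$. We
obtain it in a stronger form, which concerns each leaf separately: if $S$
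is a symplectic leaf of dimension $2r > 0$, with Zariski closure
$\overline S$, and if $r \geq R-1$, then
\begin{equation}\label{leaf}
\dim \, (\overline S \cap D_{2r-2}) \geq 2r-1 \ .
\end{equation}

Section \ref{strata} deals with leaves of any dimension. Below the
generic rank the kernel $\g$ of the Poisson map is no longer abelian. It
may act nontrivially on its top exterior power, and Bott's theorem then
does not apply to the canonical bundle. The modular residues of
\cite{GP} record this phenomenon. We replace the top exterior power by
two other parts of the representation on $\g$. The invariant tensors of
$\g$ give line bundles to which Bott's theorem does apply, and on
$\Pset^n$ these bundles are ample. The characters of $\g$, when there are
enough of them, give an invariant metric transverse to the leaves. The
outcome is Theorem \ref{criterion}, which proves \eqref{leaf} under any
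one of three conditions on the isotropy Lie algebras.

The two vanishing arguments that we use have known sources. Lemma
\ref{bott} is the argument of Bott \cite{Bot}, in the form given to it by
Polishchuk. Lemma \ref{stokes} is a variant, with a direct proof, of the
cohomological constraint that Esteves and Kleiman \cite{EK} found for
invariant subvarieties of Pfaff fields and that was extended in
\cite{DPPT} by means of directed positive currents. What is new is the
construction, from the isotropy representation, of the objects to which
these arguments apply.

In Section \ref{projective} we show that one of the three conditions
always holds on $\Pset^n$ when $r \geq R-1$, and this proves Theorem
\ref{main}. In Section \ref{applications} we establish the whole
conjecture for the Poisson structures defined by Frobenius $r$-matrices,
and we give examples. We do not prove \eqref{bondal} in general.
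Corollary \ref{remaining} describes what a counterexample on $\Pset^n$
would have to look like, and Example \ref{dual} exhibits a Lie algebra
of the smallest dimension in which our conditions can all fail.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The boundary of a symplectic leaf}\label{strata}

\subsection{Minimal strata}
Let $X$ be a connected complex projective manifold of dimension $n$, with
a holomorphic Poisson structure $\pi$, and set
$\pi^\sharp \alpha = i_\alpha \pi$. Unless otherwise stated, closed sets
and closures are taken in the Zariski topology. The empty set has
dimension $-1$. We fix $r \geq 1$ and set
\[
X_{2r} = D_{2r} \setminus D_{2r-2} \ .
\]

Call a subset of $X_{2r}$ \emph{saturated} if it is a union of symplectic
leaves. The closure of a leaf in $X_{2r}$ is saturated, because its ideal
is stable under the Hamiltonian vector fields. The irreducible components
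and the singular locus of a closed saturated subset are saturated,
because the local Hamiltonian flows preserve them.

A \emph{minimal stratum} of rank $2r$ is a minimal element $Z$ among the
nonempty closed saturated subsets of $X_{2r}$. Every such subset contains
a minimal stratum. By the preceding remarks, $Z$ is smooth and
irreducible, and $\pi$ restricts to a regular Poisson structure on it.
Its boundary
\[
\partial Z = \overline Z \setminus Z
\]
is a closed subset of $D_{2r-2}$.

We denote by $F \subset TZ$ the tangent bundle of the symplectic
foliation, by $q = \dim Z - 2r$ its codimension, and by
$N^* \subset T^*Z$ its conormal bundle. By the splitting theorem
\cite{W1}, which holds in the holomorphic case \cite{LPV}, $Z$ is covered
by \emph{Darboux charts} $(z_1, \dots, z_{2r}, w_1, \dots, w_q)$ in which
\begin{equation}\label{darboux}
\pi|_Z = \sum_{a=1}^r \frac{\partial}{\partial z_{2a-1}} \wedge
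\frac{\partial}{\partial z_{2a}} \ .
\end{equation}

\subsection{The isotropy representation}
The cotangent bundle of $X$ is a Lie algebroid with anchor $\pi^\sharp$
and bracket
\[
[\alpha, \beta] = \cL_{\pi^\sharp \alpha} \beta
- i_{\pi^\sharp \beta} \, d\alpha \ .
\]
It restricts to a Lie algebroid $A = T^*X|_Z$ over a minimal stratum $Z$,
and there is an exact sequence
\begin{equation}\label{sequence}
0 \to \g \to A \to F \to 0 \ .
\end{equation}
The fiber $\g_x = \Ker \pi^\sharp_x$ is the \emph{isotropy Lie algebra}
at $x$. It is the Lie algebra defined by the linear part of the
transverse Poisson structure at $x$.

For local sections $\alpha$ of $A$ and $\gamma$ of $\g$, set
\begin{equation}\label{rep}
\alpha \cdot \gamma = [\alpha, \gamma] \ .
\end{equation}
This expression is $\cO_Z$-linear in $\alpha$, since
$\pi^\sharp \gamma = 0$. It defines a representation of $A$ on $\g$,
whose restriction to $\g_x$ is the adjoint representation. When $\g$ is
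abelian, \eqref{rep} factors through $F$, and it is the canonical
representation of \cite{KY}.

By the Jacobi identity, each $\alpha$ acts as a derivation of the bracket
of $\g$. The corresponding linear vector field on $\g$ projects onto
$\pi^\sharp \alpha$, and its local flow therefore consists of
isomorphisms of Lie algebras. We call them \emph{parallel transports}.

\begin{lemma}\label{trivial}
Over a minimal stratum, $\g$ is locally trivial as a holomorphic bundle
of Lie algebras.
\end{lemma}

\begin{proof}
Let $d = n - 2r$. For $x \in Z$, the bracket of $\g_x$ defines an orbit
$O_x$ of $GL_d(\Cset)$ in the variety of Lie brackets on $\Cset^d$.
Parallel transport shows that $O_x$ is constant along the leaves. The set
of all $y \in Z$ such that $O_y \subset \overline{O_x}$ is thus
saturated, and it is closed, as one sees in a local algebraic frame of
$\g$. It contains $x$, so it is equal to $Z$. Hence the orbits $O_x$ all
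have the same closure, and they coincide. In a local frame, the structure
constants of $\g$ define a holomorphic map to this single orbit, and such
a map lifts locally to $GL_d(\Cset)$.
\end{proof}

If $V$ is a finite-dimensional module over a Lie algebra $\h$, we write
$\chi_V(a) = \Tr_V(a)$, for $a \in \h$. The Lie algebra $\h$ is
\emph{unimodular} if the character of its adjoint representation
vanishes. We denote by $\nil(\h)$ its largest nilpotent ideal.

\subsection{Invariant tensors}

\begin{lemma}\label{bott}
Let $Z$ be a minimal stratum of rank $2r$. Assume that $A$ has a
representation on a holomorphic line bundle $M$, on which $\g$ acts
trivially, and that $M$ is ample on every complete subvariety of $Z$.
Then $\dim \partial Z \geq 2r-1$.
\end{lemma}

\begin{proof}
By \eqref{sequence}, the representation is a holomorphic partial
connection $\nabla$ on $M$ along $F$. Choose local frames $e_i$ of $M$,
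with $e_j = g_{ij} e_i$, and holomorphic $1$-forms $\theta_i$ such that
$\nabla e_i = \theta_i|_F \otimes e_i$. The cocycle
\[
d \log g_{ij} - (\theta_j - \theta_i)
\]
takes its values in $N^*$, and it represents the Atiyah class of $M$ in
$H^1(Z, \Omega^1_Z)$. Since $N^*$ has rank $q$, the $(q+1)$-st power of
this class vanishes in $H^{q+1}(Z, \Omega^{q+1}_Z)$.

Assume that $\dim \partial Z \leq 2r-2$. We can then choose $2r-1$
hyperplane sections of $X$ with no common point on $\partial Z$. Their
intersection with $\overline Z$ is contained in $Z$ and has dimension at
least $q+1$. So $Z$ contains an irreducible complete subvariety $W$ of
dimension $q+1$. Pulling back to a resolution of $W$, we obtain
$c_1(M)^{q+1} \cdot W = 0$, which contradicts the ampleness of $M|_W$.
\end{proof}

\begin{proposition}\label{invariants}
Let $Z$ be a minimal stratum of rank $2r$, and let $x \in Z$. Then
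$\dim \partial Z \geq 2r-1$ in each of the following cases:
\begin{enumerate}
\item $X$ is Fano and $\g_x$ is unimodular,
\item $X = \Pset^n$ and $\g_x^{\otimes j}$ contains a nonzero
$\g_x$-invariant element, for some $j \geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{trivial}, each of these hypotheses holds at every point of
$Z$ if it holds at $x$.

In the first case, $\g$ acts trivially on $M = \topwedge \g^*$. The line
bundle $\topwedge F$ is trivialized by $\pi^r$, so \eqref{sequence} gives
$M \cong K_X^{-1}|_Z$, and Lemma \ref{bott} applies.

In the second case, the invariant tensors form a nonzero sub-bundle $I$
of $\g^{\otimes j}$, by Lemma \ref{trivial}. It is stable under $A$.
Indeed, for sections $\tau$ of $I$, $\alpha$ of $A$ and $\gamma$ of $\g$,
\[
\gamma \cdot (\alpha \cdot \tau) =
\alpha \cdot (\gamma \cdot \tau) - [\alpha, \gamma] \cdot \tau = 0 \ .
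\]
Thus $M = \topwedge I^*$ is a representation of $A$ on which $\g$ acts
trivially. Now $\g$ is a sub-bundle of $T^*\Pset^n|_Z$, and the Euler
sequence makes $T^*\Pset^n$ a sub-bundle of $\cO(-1)^{\oplus (n+1)}$. It
follows that $I$ is a sub-bundle of a direct sum of copies of $\cO(-j)$.
Therefore $M \otimes \cO(-j \rk I)$ is globally generated, and $M$ is
ample on every complete subvariety of $Z$. Lemma \ref{bott} applies
again.
\end{proof}

\subsection{Characters and transverse volumes}
An \emph{invariant transverse volume} on a minimal stratum $Z$ is a
smooth $(q,q)$-form $T$ which, in every Darboux chart, is given by
\begin{equation}\label{volume}
T = \rho(w) \prod_{b=1}^q \sqrt{-1} \, dw_b \wedge d\bar w_b \ ,
\end{equation}
where $\rho$ is a positive function that does not depend on $z$. For
$q = 0$ we can take $T = 1$. By \cite[Theorem 2.5]{KY}, the existence of
$T$ implies that the underlying real Poisson structure of $Z$ has trivial
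modular class.

\begin{lemma}\label{metric}
If $\nil(\g_x) \subset [\g_x, \g_x]$ at a point $x$ of a minimal stratum
$Z$, then $Z$ carries an invariant transverse volume.
\end{lemma}

\begin{proof}
By Lemma \ref{trivial}, the hypothesis holds at every point $x \in Z$.
Define a positive semi-definite Hermitian form on $\g_x$ by
\[
h_x(a) = \sum_V |\chi_V(a)|^2 \ ,
\]
where $V$ runs over the composition factors of the adjoint
representation, counted with their multiplicities.

The kernel of $h_x$ contains $[\g_x, \g_x]$. Conversely, let
$h_x(a) = 0$, and write $a = s + b$, with $s$ in a Levi subalgebra and
$b$ in the radical. Then $s \in [\g_x, \g_x]$, so $\chi_V(b) = 0$ for all
$V$. By Lie's theorem the radical acts by scalars on each irreducible
module $V$. Hence $\ad b$ is nilpotent, that is, $b \in \nil(\g_x)$. By
hypothesis, $a \in [\g_x, \g_x]$.

Thus $h$ is positive definite on $\g/[\g,\g]$. It is preserved by every
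isomorphism between fibers of $\g$. So it is smooth, by Lemma
\ref{trivial}, and invariant under parallel transport.

The restriction map $A \to T^*Z$ is a morphism of Lie algebroids which
sends $\g$ onto $N^*$. In a Darboux chart, $N^*$ is spanned by the forms
$dw_b$, and $[\alpha, dw_b] = 0$ for every $1$-form $\alpha$ on $Z$. This
has two consequences. First, $N^*$ is abelian, so it is a quotient of
$\g/[\g,\g]$, and it inherits from $h$ a smooth Hermitian metric that is
invariant under parallel transport. Second, the $dw_b$ are parallel, so
their inner products do not depend on $z$. The volume form of the dual
metric on $TZ/F$ is therefore of the form \eqref{volume}.
\end{proof}

In the next proof we correct the modular vector fields by means of a
Hermitian metric. This device is used by Hitchin \cite{H} and Gualtieri
\cite{G} in their constructions of generalized K\"ahler structures.

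\begin{lemma}\label{stokes}
If $X$ is Fano and the minimal stratum $Z$, of rank $2r$, carries an
invariant transverse volume $T$, then $\dim \partial Z \geq 2r-1$.
\end{lemma}

\begin{proof}
We assume that $\dim \partial Z \leq 2r-2$, and we compute one integral
in two ways.

\smallskip\noindent
\emph{A metric on $K_X^{-1}$.}
Choose $m$ such that $K_X^{-m}$ is very ample, and a basis $(t_b)$ of its
space of sections. By our assumption, there are sections
$s_0, \dots, s_{2r-2}$ of $K_X^{-m}$ with no common zero on $\partial Z$.
They do have a common zero $x_0$ on $\overline Z$, since
$\dim Z \geq 2r$, and necessarily $x_0 \in Z$.

Given a local holomorphic volume form $\mu$ on $X$, we identify these
sections with their coefficients in the frame $\mu^{-m}$, and we set
\[
\varphi'_\mu = \frac1m \log \sum_a |s_a|^2 \ , \qquad
\varphi''_\mu = \frac1m \log \sum_b |t_b|^2 - C \ .
\]
Let $\varphi_\mu$ be a regularized maximum of $\varphi'_\mu$ and
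$\varphi''_\mu$, see \cite[Chapter I, \S 5]{D}. It is smooth and
plurisubharmonic, it equals the larger of the two functions where they
differ by at least $1$, and
\begin{equation}\label{change1}
\varphi_{g\mu} = \varphi_\mu + \log |g|^2
\end{equation}
for every nowhere-vanishing holomorphic function $g$. Near $x_0$ we have
$\varphi_\mu = \varphi''_\mu$. Since $\partial Z$ is compact, we can
choose the constant $C$ so large that $\varphi_\mu = \varphi'_\mu$ on a
neighborhood $U$ of $\partial Z$, in the usual topology.

The form $\Theta = \sqrt{-1} \, \partial \dbar \varphi_\mu$ is globally
defined and semi-positive, and it is positive at $x_0$. On $U$ it is the
pull-back of a $(1,1)$-form on $\Pset^{2r-2}$ under the map
$(s_0 : \dots : s_{2r-2})$. Hence $T \wedge \Theta^{2r}$ is a
non-negative form of top degree on $Z$, with compact support, and it does
not vanish at $x_0$. Therefore
\begin{equation}\label{positive}
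\int_Z T \wedge \Theta^{2r} > 0 \ .
\end{equation}

\smallskip\noindent
\emph{The modular vector field.}
Let $v_\mu$ be the holomorphic vector field defined by
$\cL_{\pi^\sharp df} \, \mu = v_\mu(f) \, \mu$. Then
$v_{g\mu} = v_\mu - \pi^\sharp (d \log g)$. In view of \eqref{change1},
\[
\zeta = v_\mu + \pi^\sharp (\partial \varphi_\mu)
\]
is a globally defined smooth vector field of type $(1,0)$ on $X$.

In local coordinates $(x_i)$ on $X$, set $\pi^{ij} = \pi(dx_i, dx_j)$ and
$\psi_i = \dbar (\partial \varphi_\mu / \partial x_i)$, so that
$\Theta = \sqrt{-1} \sum_i dx_i \wedge \psi_i$. The forms
\[
\eta = \sum_j \zeta^j \psi_j \ , \qquad
\kappa = \sum_{i,j} \pi^{ij} \, \psi_i \wedge \psi_j
\]
are globally defined, of types $(0,1)$ and $(0,2)$. Since
$\dbar \zeta^j = \sum_i \pi^{ij} \psi_i$ and $\dbar \psi_j = 0$, we have
$\kappa = \dbar \eta$. Consequently
\begin{equation}\label{exact}
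\kappa^r = \dbar u \ , \qquad \text{where } u = \eta \wedge \kappa^{r-1} \ .
\end{equation}
At a point of $U$, the $\psi_i$ are pull-backs of $(0,1)$-forms on
$\Pset^{2r-2}$, so they span a space of dimension at most $2r-2$. The
form $u$ is a linear combination of exterior products of $2r-1$ of them.
Hence $u$ vanishes on $U$, and $u|_Z$ has compact support.

\smallskip\noindent
\emph{Integration by parts.}
In a Darboux chart of $Z$, set
\[
\Omega = T \wedge dz_1 \wedge \dots \wedge dz_{2r} \ .
\]
This form does not depend on the chart, because
$dz_1 \wedge \dots \wedge dz_{2r}$ restricts to the Liouville form on the
leaves and $T \wedge dw_b = 0$. It has type $(\dim Z, q)$, and
$\dbar \Omega = 0$ by \eqref{volume}.

Define the $(0,1)$-forms
$\sigma_a = -\sqrt{-1} \, i_{\partial/\partial z_a} (\Theta|_Z)$. Since
$T \wedge dw_b = 0$,
\[
T \wedge \Theta^{2r} = T \wedge
\Big( \sqrt{-1} \sum_{a=1}^{2r} dz_a \wedge \sigma_a \Big)^{2r} ,
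\]
while \eqref{darboux} gives
$\kappa|_Z = 2 \sum_{a=1}^r \sigma_{2a-1} \wedge \sigma_{2a}$. Thus both
$T \wedge \Theta^{2r}$ and $\Omega \wedge \kappa^r$ are nonzero constant
multiples of $\Omega \wedge \sigma_1 \wedge \dots \wedge \sigma_{2r}$,
with constants that depend only on $r$. By \eqref{exact}, and because
$\Omega$ has maximal holomorphic degree,
\[
\Omega \wedge \kappa^r = \dbar (\Omega \wedge u) = d (\Omega \wedge u) \ .
\]
Stokes' theorem now shows that $\int_Z T \wedge \Theta^{2r} = 0$, in
contradiction with \eqref{positive}.
\end{proof}

\subsection{A bound in every rank}
Let us say that a point $x \in X$ is \emph{admissible} if its isotropy
Lie algebra satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] $\g_x$ is unimodular,
\item[(b)] $\nil(\g_x) \subset [\g_x, \g_x]$,
\item[(c)] $X = \Pset^n$, and $\g_x^{\otimes j}$ contains a nonzero
invariant element for some $j \geq 1$.
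\end{itemize}
A symplectic leaf is called \emph{algebraic} if it has the same dimension
as its closure.

\begin{theorem}\label{criterion}
Let $\pi$ be a Poisson structure on a Fano manifold $X$, and let $S$ be a
symplectic leaf of dimension $2r > 0$. Assume that every point of
$\overline S \cap X_{2r}$ is admissible, or that $S$ is algebraic. Then
\[
\dim \, (\overline S \cap D_{2r-2}) \geq 2r-1 \ .
\]
\end{theorem}

\begin{proof}
Choose a minimal stratum $Z \subset \overline S \cap X_{2r}$, so that
$\partial Z \subset \overline S \cap D_{2r-2}$. If a point of $Z$
satisfies (a) or (c), we apply Proposition \ref{invariants}. If it
satisfies (b), we apply Lemmas \ref{metric} and \ref{stokes}. If $S$ is
algebraic, then $q = 0$, and Lemma \ref{stokes} applies with $T = 1$.
\end{proof}

The case of an algebraic leaf is included for later use. It belongs to
the circle of ideas of \cite{EK, DPPT}, and we claim no novelty for it.

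\begin{corollary}\label{whole}
Let $X$ be a Fano manifold. Bondal's inequalities \eqref{bondal} hold for
all $k$ if every point of $X$ is admissible for $\pi$, or if every leaf
of $\pi$ is algebraic. They also hold for every member of an algebraic
family of Poisson structures on $X$ in which those with one of these
properties are dense.
\end{corollary}

\begin{proof}
There is nothing to prove when $D_{2k} = X$. Otherwise, let $2r$ be the
smallest value larger than $2k$ taken by the rank of $\pi$. Then
$D_{2k} = D_{2r-2}$, and Theorem \ref{criterion}, applied to any leaf of
dimension $2r$, gives $\dim D_{2k} \geq 2r-1 \geq 2k+1$. The last
assertion follows from the upper semicontinuity of the dimension of the
fibers of a projective morphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poisson structures on projective spaces}\label{projective}

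Close to the generic rank, the isotropy Lie algebras have small coadjoint
orbits. The following lemma is the linear version of the fact that the
modular vector field of a Poisson structure is tangent to the leaves of
maximal dimension.

\begin{lemma}\label{small}
Let $\h$ be a finite-dimensional complex Lie algebra whose coadjoint
orbits have dimension at most $2$. Then $\h$ is unimodular, or its center
is nonzero, or $\nil(\h) = [\h, \h]$.
\end{lemma}

\begin{proof}
The hypothesis means that the exterior square of the linear Poisson
bivector of $\h^*$ vanishes. In other words,
\begin{equation}\label{pfaffian}
[a,b] \, [c,e] + [b,c] \, [a,e] + [c,a] \, [b,e] = 0
\end{equation}
in the symmetric algebra of $\h$, for all $a, b, c, e \in \h$. Let
$(e_i)$ be a basis of $\h$, and let $\chi = \Tr \circ \ad$. Then
\[
\sum_i \frac{\partial}{\partial e_i} \big( [a,b] \, [c,e_i] \big)
= [c,[a,b]] + \chi(c) \, [a,b] \ .
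\]
We apply this operation to the three terms of \eqref{pfaffian}. Using the
Jacobi identity, we obtain
\[
\chi(a) \, [b,c] + \chi(b) \, [c,a] + \chi(c) \, [a,b] = 0 \ .
\]

Assume that $\h$ is not unimodular, and choose $a$ with
$\chi(a) \neq 0$. The last identity shows that the ideal
$\ab = \Ker \chi$ is abelian, and $\h = \Cset a \oplus \ab$. If $\ad a$
has a nonzero kernel in $\ab$, this kernel is central. If not,
$[\h,\h] = \ab$. In that case $\nil(\h) = \ab$ as well, since $\ab$ is an
abelian ideal of codimension one and $\h$ is not nilpotent.
\end{proof}

\begin{theorem}\label{main}
Let $\pi$ be any Poisson structure on $\Pset^n$, and let $2R$ be its
generic rank. Every symplectic leaf $S$ of dimension $2r > 0$, with
$r \geq R-1$, satisfies
\[
\dim \, (\overline S \cap D_{2r-2}) \geq 2r-1 \ .
\]
In particular, $\dim D_{2k} \geq 2k+1$ for all $k \geq R-2$ such that
$0 \leq 2k < n$.
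\end{theorem}

\begin{proof}
Let $x \in X_{2r}$. By the splitting theorem, $\pi$ is the product, near
$x$, of a symplectic structure of rank $2r$ and of a transverse Poisson
structure $\pi_T$ that vanishes at $x$. The rank of $\pi_T$ is at most
$2R - 2r \leq 2$, so $\pi_T \wedge \pi_T = 0$. The terms of degree two in
this identity show that the linear part of $\pi_T$ also has exterior
square zero. Hence the coadjoint orbits of $\g_x$ have dimension at most
$2$.

By Lemma \ref{small}, $\g_x$ satisfies condition (a), or condition (c)
with $j = 1$, or condition (b). Every point of $X_{2r}$ is therefore
admissible, and the first assertion follows from Theorem \ref{criterion}.

If $k \geq R-2$ and $D_{2k} \neq \Pset^n$, the smallest value $2r > 2k$
of the rank satisfies $r \geq R-1$. We conclude as in the proof of
Corollary \ref{whole}.
\end{proof}

In particular, the whole conjecture holds for the Poisson structures of
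rank at most $4$ on a projective space of any dimension. For the deeper
loci, the results of Section \ref{strata} leave only the following
possibility.

\begin{corollary}\label{remaining}
Assume that \eqref{bondal} fails for some $k$ and some Poisson structure
on $\Pset^n$, and let $2r$ be the smallest value of the rank that exceeds
$2k$. Then $r \leq R-2$, and no leaf of dimension $2r$ is algebraic. On
every minimal stratum of rank $2r$,
\begin{enumerate}
\item no tensor power $\g_x^{\otimes j}$, $j \geq 1$, contains a nonzero
invariant,
\item $\nil(\g_x)$ is not contained in $[\g_x, \g_x]$, and
\item there is no invariant transverse volume.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\dim D_{2r-2} = \dim D_{2k} \leq 2r-2$. It suffices to apply
Theorems \ref{main} and \ref{criterion}, Proposition \ref{invariants},
and Lemmas \ref{metric} and \ref{stokes}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
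\section{Triangular $r$-matrices and examples}\label{applications}

\subsection{Frobenius $r$-matrices}
Let $P$ be a connected linear algebraic group whose Lie algebra $\p$ is
Frobenius. This means that the form $\xi([\, \cdot \, , \, \cdot \,])$ is
non-degenerate for some $\xi \in \p^*$. The inverse of this form is a
triangular $r$-matrix, see \cite[Section 4]{KY}. When $P$ acts
algebraically on $X$, the image of this $r$-matrix under the
infinitesimal action is a Poisson structure $\pi_\xi$ on $X$. We describe
its leaves by symplectic reduction, as Hodges and Yakimov \cite{HY} did
for triangular Poisson Lie groups.

\begin{proposition}\label{frobenius}
If $X$ is Fano, then $\pi_\xi$ satisfies \eqref{bondal} for all $k$.
\end{proposition}

\begin{proof}
By Corollary \ref{whole}, it is enough to show that the leaf $S$ through
any point $x$ is algebraic. Extend $\xi$ to a right-invariant $1$-form on
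$P$. Its differential is symplectic, and the orbit map
$a \colon g \mapsto g \cdot x$ is Poisson, up to a sign.

The stabilizer $H$ of $x$ acts freely on $P$ by right translations, and
it preserves the $1$-form. This action therefore has an algebraic moment
map, which is a submersion. Let $Y$ be the connected component of the
identity in the fiber of the moment map that contains it. It is a smooth
algebraic variety, and its tangent spaces are the symplectic orthogonals
of the orbits of $H$, that is, of the fibers of $a$. They are thus
spanned by the Hamiltonian vector fields of the functions $f \circ a$,
for $f$ a local function on $X$. Up to a sign, these vector fields
project onto the Hamiltonian vector fields of $\pi_\xi$.

It follows that $a$ maps $Y$ submersively to $S$. The set $a(Y)$ is
constructible, and it is open in $S$. Its closure has dimension $\dim S$,
and it contains $S$ because $S$ is connected.
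\end{proof}

Proposition \ref{frobenius} applies, for instance, to the
Gerstenhaber--Giaquinto generalized Jordanian $r$-matrix \cite{GG} and to
every Fano manifold with an action of $SL_n(\Cset)$.

\subsection{Examples}

\begin{example}
The bounds are sharp. Let $\pi$ be the Poisson structure on $\Pset^n$
induced by the quadratic bracket $\{x_i, x_j\} = \lambda_{ij} x_i x_j$,
with generic $\lambda_{ij} = - \lambda_{ji}$. On a torus orbit of
dimension $d$, its rank is $2 \lfloor d/2 \rfloor$. For $2k < n$, the
locus $D_{2k}$ is thus the union of the coordinate subspaces of dimension
$2k+1$.
\end{example}

\begin{example}
Condition (a) holds for reductive and for nilpotent Lie algebras.
Condition (b) holds for the parabolic subalgebras of semisimple Lie
algebras, and in particular for the non-abelian Lie algebra of dimension
$2$. So every point with $\dim \g_x \leq 2$ is admissible, on any Fano
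manifold. This gives another proof of the theorem of Gualtieri and Pym
\cite{GP} that \eqref{bondal} holds for $2k \geq \dim X - 4$.
\end{example}

\begin{example}
On $\Pset^n$, condition (c) holds when $\g_x$ has a nonzero center. More
generally, it holds when $\g_x$ has a nonzero ideal $\mathfrak i$ with
$\chi_{\mathfrak i} = 0$, since $\topwedge \mathfrak i$ is then
invariant. It also holds when the transverse Poisson structure at $x$ has
a non-constant formal Casimir function, because the non-constant term of
lowest degree in this function is an invariant symmetric tensor.
\end{example}

\begin{example}\label{dual}
By Lemma \ref{small}, a point of $\Pset^n$ with $\dim \g_x \leq 3$ is
always admissible. In dimension $4$, consider the Lie algebra $\h$ of
affine transformations of the line over the dual numbers. It has a basis
$h, \nu, e_0, e_1$, with nonzero brackets
\[
[h, e_0] = e_0 \ , \qquad [h, e_1] = e_1 \ , \qquad [\nu, e_0] = e_1 \ .
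\]
It is not unimodular. The element $\nu$ belongs to $\nil(\h)$ but not to
$[\h, \h]$.

An invariant tensor has weight zero for $h$, so it belongs to the tensor
algebra of the span of $h$ and $\nu$. On this span, $\ad e_0$ is
injective, with image the span of $e_0$ and $e_1$. Hence $e_0$
annihilates no nonzero tensor of weight zero and positive degree. Thus
$\h$ satisfies none of the conditions (a), (b), (c). Its generic
coadjoint orbits have dimension $4$, so the proof of Theorem \ref{main}
does not extend as it stands to the locus $D_{2R-6}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{DPPT}
\bibitem{A} Aza, D., \emph{A note on Bondal's conjecture},
arXiv:2604.07217 (2026).
\bibitem{Be} Beauville, A., \emph{Holomorphic symplectic geometry: a
problem list}, Complex and differential geometry, Springer Proc. Math.
\textbf{8}, 49--63 (2011).
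\bibitem{Bon} Bondal, A. I., \emph{Non-commutative deformations and
Poisson brackets on projective spaces}, Max-Planck-Institut preprint
93-67 (1993).
\bibitem{Bot} Bott, R., \emph{On a topological obstruction to
integrability}, Proc. Sympos. Pure Math. \textbf{16}, 127--131 (1970).
\bibitem{D} Demailly, J.-P., \emph{Complex analytic and differential
geometry}, Institut Fourier, Grenoble (2012).
\bibitem{DPPT} Druel, S., Pereira, J. V., Pym, B., and Touzet, F.,
\emph{Bondal's conjecture in dimension five}, arXiv:2606.03424 (2026).
\bibitem{EK} Esteves, E., and Kleiman, S., \emph{Bounding solutions of
Pfaff equations}, Comm. Algebra \textbf{31}, 3771--3793 (2003).
\bibitem{ELW} Evens, S., Lu, J.-H., and Weinstein, A., \emph{Transverse
measures, the modular class and a cohomology pairing for Lie algebroids},
Quart. J. Math. Ser. 2 \textbf{50}, 417--436 (1999).
\bibitem{GG} Gerstenhaber, M., and Giaquinto, A., \emph{Boundary
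solutions of the classical Yang--Baxter equation}, Lett. Math. Phys.
\textbf{40}, 337--353 (1997).
\bibitem{G} Gualtieri, M., \emph{Branes on Poisson varieties}, The many
facets of geometry, Oxford University Press, 368--394 (2010).
\bibitem{GP} Gualtieri, M., and Pym, B., \emph{Poisson modules and
degeneracy loci}, Proc. London Math. Soc. \textbf{107}, 627--654 (2013).
\bibitem{H} Hitchin, N., \emph{Bihermitian metrics on del Pezzo
surfaces}, J. Symplectic Geom. \textbf{5}, 1--8 (2007).
\bibitem{HY} Hodges, T. J., and Yakimov, M., \emph{Triangular Poisson
structures on Lie groups and symplectic reduction}, Contemp. Math.
\textbf{391}, 123--134 (2005).
\bibitem{KY} Kosmann-Schwarzbach, Y., and Yakimov, M., \emph{Modular
classes of regular twisted Poisson structures on Lie algebroids}, Lett.
Math. Phys. \textbf{80}, 183--197 (2007).
\bibitem{LPV} Laurent-Gengoux, C., Pichereau, A., and Vanhaecke, P.,
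\emph{Poisson structures}, Grundlehren Math. Wiss. 347, Springer (2013).
\bibitem{P} Polishchuk, A., \emph{Algebraic geometry of Poisson
brackets}, J. Math. Sci. \textbf{84}, 1413--1444 (1997).
\bibitem{W1} Weinstein, A., \emph{The local structure of Poisson
manifolds}, J. Differential Geom. \textbf{18}, 523--557 (1983).
\bibitem{W2} Weinstein, A., \emph{The modular automorphism group of a
Poisson manifold}, J. Geom. Phys. \textbf{23}, 379--394 (1997).
\end{thebibliography}
\end{document}
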